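\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\cM{\mathcal M}
\newcommand\cL{\mathcal L}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\un{\mathbf 1}
\newcommand\vv{\langle v\rangle}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title[Blow-up under hydrodynamic bounds]{Blow-up under hydrodynamic bounds for the heated Landau equation with very soft potentials and application to the Landau--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

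\begin{document}

\begin{abstract}
We study whether bounds on the mass, energy and entropy densities prevent blow-up for the inhomogeneous Landau equation with very soft potentials $\gamma\in[-d,-2)$. We show that they do not once a heating term $\kappa(t,x)\Delta_vf$ is added, where $\kappa\ge0$ grows more slowly than any negative power of the time to blow-up. Our solution starts from a global Maxwellian, stays away from vacuum, keeps bounded hydrodynamic quantities, and becomes unbounded in finite time. For $\gamma>-2$ no heating can cause such a concentration. In the Coulomb case we deduce that the exact Landau equation, posed in a ball of velocities, has smooth solutions which blow up while their hydrodynamic quantities grow more slowly than any power. The proof is a rigorous form of evaporative cooling, in which fast particles are selected by a Venetian blind construction.
\end{abstract}

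\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Landau equation}

Let $d\ge3$ and $\gamma\in[-d,0)$. The Landau equation for a density $f(t,x,v)\ge0$ reads
\begin{equation}\label{eq:landau}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad
Q(h,f)=\nabla_v\cdot\big(A[h]\nabla_vf-b[h]f\big)=A[h]:D_v^2f+c[h]f .
\end{equation}
With $\Pi(z)=I-z\otimes z/|z|^2$ and convolutions taken in $v$, the coefficients are
\[
A[h]=\big(|z|^{\gamma+2}\Pi\big)*h,\qquad b[h]=\nabla_v\cdot A[h]=-(d-1)\big(|z|^\gamma z\big)*h,\qquad c[h]=-\nabla_v\cdot b[h].
\]
Thus $c[h]$ is a positive multiple of $|z|^\gamma*h$ if $\gamma>-d$, and of $h$ in the Coulomb case $\gamma=-d$. The Maxwellian $\cM(v)=e^{-|v|^2/2}$ satisfies $Q(\cM,\cM)=0$. We say that $f$ satisfies the \emph{hydrodynamic bounds} if, for all $(t,x)$,
\begin{equation}\label{eq:hydro}
0<M_1\le\int f\dd v\le M_0,\qquad\int f|v|^2\dd v\le E_0,\qquad\int f\log f\dd v\le H_0 .
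\end{equation}

Golse, Imbert, Mouhot and Vasseur \cite{GIMV} proved that a \emph{bounded} function which satisfies \eqref{eq:hydro}, and solves \eqref{eq:landau} for $|v|<1$, is locally H\"older continuous. Our first result shows that, in this setting, boundedness is lost as soon as the upper bounds in \eqref{eq:hydro} are relaxed by a subpolynomial factor.

\begin{theorem}[Local blow-up for the Landau--Coulomb equation]\label{thm:coulomb}
Let $d\ge3$ and $\gamma=-d$. There exist $T,c_0>0$, times $t_n\uparrow T$ and a smooth function $F\ge c_0\cM$ on $(0,T)\times\T^d\times\R^d$, with Gaussian decay in $v$, such that $F$ solves \eqref{eq:landau} in $(0,T)\times\T^d\times B_1$,
\[
\sup_x\int_{\R^d}F\,\big(1+|v|^2+\log_+F\big)\dd v\le C_\eps(T-t)^{-\eps}\quad\text{for every }\eps>0,
\]
and $F(t_n,x,0)=(T-t_n)^{-1+o(1)}$ uniformly in $x$.
\end{theorem}

\begin{remark}
Restrict $F$ to the cylinders $(t_n-T/2,t_n]\times B_1\times B_1$. We find that no interior $L^\infty$ estimate for the Landau--Coulomb equation in a cylinder can depend polynomially on $M_0,E_0,H_0$. This remains so if the constants may depend in any way on a pointwise Maxwellian lower bound.
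\end{remark}

\subsection{The question studied and its history}

The conditional regularity program asks whether solutions of collisional kinetic equations stay smooth as long as \eqref{eq:hydro} holds; see \cite{Mouhot,Silvestre}. For $\gamma\in(-2,0)$ the answer is positive. Cameron, Silvestre and Snelson \cite{CSS} obtained the $L^\infty$ bound that \cite{GIMV} assumes, and Henderson and Snelson \cite{HS} went on to $C^\infty$ regularity. Imbert and Silvestre \cite{IS} treated the corresponding range for the Boltzmann equation.

For very soft potentials $\gamma<-2$, which include the Coulomb case, the $L^\infty$ bound is the missing step. The relevant exponent is
\[
m_*:=d+\gamma+2 ,
\]
and $\gamma<-2$ means $m_*<d$. In dimension three, Snelson and Solomon \cite{SS} proved a continuation criterion which involves the $L^\infty_{t,x}L^p_v$ norm with $p>d/m_*$. Golding, Henderson and Silvestre \cite{GHS} proved one which involves a weighted $L^1_tL^\infty_{x,v}$ norm. Neither quantity is macroscopic. Self-similar singularities with sufficiently decaying profiles were excluded in \cite{BGS}. For $x$-independent solutions in dimension three, Guillen and Silvestre \cite{GS} ruled out blow-up by showing that the Fisher information decreases. It is natural to hope that their argument, combined with the De Giorgi theory for rough coefficients, would settle the conditional problem.

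\subsection{Main results}

We test this hope on the equation
\begin{equation}\label{eq:heated}
\partial_tf+v\cdot\nabla_xf=Q(f,f)+\kappa(t,x)\Delta_vf,\qquad\kappa\ge0 .
\end{equation}
The added term looks harmless. It conserves mass and momentum and improves the ellipticity. At each $(t,x)$ it decreases the entropy, all $L^p_v$ norms and the Fisher information in $v$. It also arises within \eqref{eq:landau}: for Coulomb interactions it is exactly the effect of a spherical shell of faster particles.

\begin{theorem}[Blow-up under hydrodynamic bounds]\label{thm:main}
Let $d\ge3$ and $\gamma\in[-d,-2)$. There exist $T,c_0>0$, a positive function $\kappa\in C^\infty([0,T)\times\T^d)$ and a smooth solution $f$ of \eqref{eq:heated} on $(0,T)\times\T^d\times\R^d$, converging uniformly to $\cM$ as $t\to0$, with the following properties.
\begin{enumerate}
\item[(i)] For every $\eps>0$, $\kappa(t,x)\le C_\eps(T-t)^{-\eps}$.
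\item[(ii)] For every $\eps>0$,
\[
c_0\cM(v)\le f(t,x,v)\le C_\eps|v|^{-m_*-\eps}e^{-c_0|v|^2}\quad\text{on }(0,T)\times\T^d\times\R^d .
\]
In particular \eqref{eq:hydro} holds on $(0,T)$, and $f\in L^\infty_{t,x}L^p_v$ for all $1\le p<d/m_*$.
\item[(iii)] There are times $t_n\uparrow T$ such that $f(t_n,x,0)=(T-t_n)^{-m_*/2+o(1)}$ uniformly in $x$, and $\inf_x\|f(t_n,x,\cdot)\|_{L^p}\to\infty$ for all $p>d/m_*$.
\end{enumerate}
\end{theorem}

The coefficient $\kappa$ belongs to $L^q_tL^\infty_x$ for every finite $q$. Its norm in any of these spaces becomes arbitrarily small if we take $f(t_0)$, with $t_0$ close to $T$, as the initial datum. The restriction to very soft potentials is necessary for (iii), except possibly at the endpoint $\gamma=-2$.

\begin{proposition}[Moderately soft potentials]\label{prop:soft}
Let $\gamma\in(-2,0)$ and $1<p<\infty$. Let $f\ge0$ be a smooth, rapidly decaying solution of \eqref{eq:heated} on $[0,T)\times\T^d\times\R^d$ which satisfies \eqref{eq:hydro}. Then $\|f(t)\|_{L^p_{x,v}}\le e^{Ct}\|f(0)\|_{L^p_{x,v}}$, with $C$ independent of $\kappa\ge0$.
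\end{proposition}

\begin{remark}[What is not proved]
We do not decide whether \eqref{eq:hydro} prevents blow-up for the unforced equation \eqref{eq:landau} posed for all velocities. Our $\kappa$ is unbounded, and the method does not produce a bounded one. The theorems show that a positive answer would have to come from an argument which breaks down under the perturbation (i).
\end{remark}

\subsection{Comments and previously known results}

Finite-time singularities for \eqref{eq:landau} were constructed in \cite{BCGJVY} for the very hard potentials $\gamma>\sqrt3$. There $f$ remains bounded and the hydrodynamic quantities implode. Our situation is the opposite one, and such implosions are largely excluded for soft potentials by \cite{GHS}. Chen \cite{Chen} obtained blow-up for a homogeneous equation with very hard potentials by increasing the coefficient of the reaction term. Here the collision operator is left unchanged. To our knowledge, Theorem~\ref{thm:main} is the first blow-up result for the Landau operator with very soft potentials in which \eqref{eq:hydro} holds.

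The mechanism is evaporative cooling, which is classical in atomic physics \cite{Hess}. If the fastest particles of a nearly Maxwellian gas are removed, collisions bring the others to a lower temperature and a higher phase space density. When the velocity scale is multiplied by $\lambda<1$, the height of $f$ is multiplied by $\lambda^{-\mu}$, where $\mu$ can be any number below $d$. The removed particles form a tail $|v|^{-\mu}$, whose contribution to $A[f]$ is negligible for the cold gas only if $\mu>m_*$. So the mechanism needs $m_*<d$. Our profile is a variant of the lowered Maxwellian used by King \cite{King} for star clusters.

The main difficulty is that $\kappa$ does not depend on $v$ and cannot remove anything. We concentrate $\kappa$ on a finely structured set in $(t,x)$ which almost all slow trajectories miss and fast trajectories hit. A particle that hits this set is thrown to a very large velocity, where it hardly interacts with the others. The existence of such sets is a quantitative form of Falconer's ``digital sundial'' theorem \cite{Falconer}. We prove the version we need by the Venetian blind construction, which goes back to Besicovitch and Davies \cite{Davies}. The H\"older estimate of \cite{GIMV} then erases the fine structure imprinted on $f$, so that the operation can be repeated. Exterior velocities were used in a related spirit by Kassmann and Weidner \cite{KW} to disprove the Harnack inequality for nonlocal kinetic equations.

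\subsection{Plan of the paper}

Section~\ref{sec:linear} collects existence, comparison and compactness statements. The profile is built in Section~\ref{sec:profile} and the velocity-selecting sets in Section~\ref{sec:screens}. Section~\ref{sec:cycle} combines them into one cooling cycle. In Section~\ref{sec:proofs} we iterate the cycle and prove both theorems. Proposition~\ref{prop:soft} is proved in the Appendix.

\subsection{Notation}

We write $\T^d=\R^d/\Z^d$, $\vv=(1+|v|^2)^{1/2}$ and
\[
\omega_{r,k}(v)=(r^2+|v|^2)^{-k/2},\qquad\|h\|_m=\sup\vv^m|h| ,
\]
where the supremum is over all variables. For a matrix, $|\cdot|$ is the operator norm. Except in the Appendix, $\gamma\in[-d,-2)$, so that $2\le m_*<d$. Dependence on $d$ and $\gamma$ is not recorded.

\section{Local existence and barriers}\label{sec:linear}

Let $m\in(m_*,d)$. Elementary estimates of convolutions give
\begin{equation}\label{eq:coef}
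|A[h]|+|b[h]|\le C_m\|h\|_m,\qquad|c[h]|\le C\|h\|_{m_*}\vv^{-2}.
\end{equation}
For every matrix $a$ and all $r,k>0$, we also have
\begin{equation}\label{eq:weight}
|a:D^2\omega_{r,k}|\le C_k|a|\,\omega_{r,k+2}\le C_k|a|\,r^{-2}\omega_{r,k}.
\end{equation}

In this section $\kappa$ is smooth on $[0,t_0]\times\R^d$ and lies between two positive constants. A \emph{solution} is a function $f\ge0$ on $[0,t_0]\times\R^{2d}$, with $\|f\|_m<\infty$ for some $m\in(m_*,d)$ and $\nabla_vf\in L^2_{\rm loc}([0,t_0]\times\R^{2d})$, which satisfies \eqref{eq:heated} in the sense of distributions. We associate with it
\[
a=A[f]+\kappa I,\qquad\cL=\partial_t+v\cdot\nabla_x-a:D^2_v,\qquad S(t)=\int_0^t\|a(s)\|_{L^\infty}\dd s ,
\]
where $a:D_v^2u$ stands for $\nabla_v\cdot(a\nabla_vu)-b[f]\cdot\nabla_vu$. The equation is $\cL f=c[f]f$.

The operator $\cL$ has bounded coefficients and is uniformly elliptic in $v$. We use the standard energy theory for such operators (see for instance \cite{AIN}): the Cauchy problem is well posed in $L^2$, and weak solutions are continuous in time with values in $L^2_{\rm loc}$ and obey the chain rule. We work with the weight $w=(1+|x|^2+|v|^2)^{-2d}$, which satisfies $|v\cdot\nabla_xw|+|\nabla_vw|\le Cw$. Testing with $u_+w$ and using Gronwall's lemma gives the \emph{comparison principle} for $u\in L^2(w)$ with $\nabla_vu\in L^2_{\rm loc}$:
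\begin{equation}\label{eq:comp}
u(0)\le0\quad\text{and}\quad\cL u\le Cu\ \text{ on }\{u>0\}\qquad\Longrightarrow\qquad u\le0 .
\end{equation}
The same proof applies in $\{|v|>1\}$ if $u<0$ near $\{|v|=1\}$.

We also use the main theorem of \cite{GIMV}. It states that weak solutions of
\[
\partial_tu+v\cdot\nabla_xu=\nabla_v\cdot(a\nabla_vu)+B\cdot\nabla_vu+g,
\]
with $a,B,g$ bounded and measurable and $a$ uniformly elliptic, satisfy interior H\"older estimates, up to the final time, in terms of these bounds and of $\|u\|_{L^2}$.

\begin{lemma}[Local existence]\label{lem:exist}
Given $m\in(m_*,d)$ and $N,K\ge1$, there are $L\ge1$ and $t_*\in(0,1]$ with the following property. If $t_0\le t_*$, $\int_0^{t_0}\|\kappa(t)\|_{L^\infty}\dd t\le K$ and $0\le f_0\le N\vv^{-m}$, then there is a solution on $[0,t_0]$ with $f(0)=f_0$ and $\|f\|_m\le L$. If $f_0$ and $\kappa$ have a common period in $x$, then $f$ can be taken with this period.
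\end{lemma}

\begin{proof}
For $0\le h\le L\vv^{-m}$, let $f$ solve the linear equation $\partial_tf+v\cdot\nabla_xf=Q(h,f)+\kappa\Delta_vf$ with $f(0)=f_0$. By \eqref{eq:coef}, \eqref{eq:weight} and comparison,
\[
0\le f\le Ne^{C_m(K+Lt)}\vv^{-m}.
\]
Take $L=2Ne^{C_mK}$ and $t_*$ with $e^{C_mLt_*}\le2$. Then $h\mapsto f$ maps a closed convex subset of $L^2(w)$ into itself and preserves periodicity. Its image is relatively compact by the H\"older estimate, and it is continuous by uniqueness for the linear problem. Schauder's theorem gives a fixed point.
\end{proof}

\begin{lemma}[Barriers]\label{lem:barrier}
Let $f$ be a solution on $[0,t_0]$, with $t_0\le1$, $\|f\|_m\le L$ and $S(t_0)\le K$.
\begin{enumerate}
\item[(a)] Let $\Phi(v)$ be bounded, with $|D^2\Phi|\le N\vv^{-m-2}$. If $f(0)\le\Phi$, then
\[
f(t)\le\Phi+C\big(t+S(t)\big)\vv^{-m-2},\qquad C=C(m,L,K,N).
\]
\item[(b)] Let $G(v)$ be bounded and Lipschitz. Then
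\[
\|f(t)-G\|_{L^\infty}\le\|f(0)-G\|_{L^\infty}+C\sqrt{t+S(t)},\qquad C=C(L,G).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:coef}, $0\le\cL f\le CL^2\vv^{-m-2}$. By \eqref{eq:weight}, $\Phi+C'(t+S)e^{C''S}\vv^{-m-2}$ is a supersolution for suitable $C',C''$. This gives (a).

For (b), mollify $G$ at scale $r$ to get $G^r$, with $|G-G^r|\le Cr$ and $|D^2G^r|\le C/r$. Comparison gives
\[
|f(t)-G^r|\le\|f(0)-G\|_{L^\infty}+C\big(r+t+S(t)/r\big).
\]
Choose $r^2=t+S(t)$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Fix $m,L,t_0$ and a constant $\kappa_0>0$, and consider all solutions on $[0,t_0]$ with $\kappa\equiv\kappa_0$ and $\|f\|_m\le L$. The functions $f(t_0)$ have a common modulus of continuity on $\R^{2d}$. Every sequence of such solutions has a subsequence which converges locally uniformly on $(0,t_0]\times\R^{2d}$ to such a solution, whose initial datum is the weak-$*$ limit of the initial data.
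\end{lemma}

\begin{proof}
The H\"older estimate is uniform in $x$ for bounded $v$, and $f$ is uniformly small for large $v$. This gives the modulus and a convergent subsequence. Along it, $A[f]$ and $b[f]$ converge pointwise and boundedly. The local energy estimate bounds $\nabla_vf$ in $L^2_{\rm loc}$ up to $t=0$. Hence we can pass to the limit in the weak formulation of the Cauchy problem.
\end{proof}

\section{A cooling profile}\label{sec:profile}

We construct a compactly supported profile which, under collisions, rises at least as fast as a certain self-similar contraction of itself.

\begin{proposition}[Strict subsolution]\label{prop:profile}
There exist $R\ge1$, $\kappa_0\in(0,1]$, numbers $\beta>m_*\beta'>0$ and a bounded smooth radial function $G_0\le\cM$ with the following properties. It is positive in $B_R$, negative outside $\overline B_R$, and decreasing in $|v|$ on $\overline B_R$. With $G=(G_0)_+$,
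\begin{equation}\label{eq:sub}
Q(G,G_0)+\kappa_0\Delta G_0>\beta G_0+\beta'v\cdot\nabla G_0\qquad\text{on }\overline B_R .
\end{equation}
\end{proposition}

\begin{proof}
Let $k=d+\gamma+1$, $\phi=\vv^{-k}$ and $G_0=\cM-\eps\phi$, with $\eps$ small. The ratio $\cM/\phi$ equals $1$ at the origin, and as a function of $|v|$ it is unimodal and tends to $0$. So $G_0$ vanishes at a single radius $R$, with $\eps=\cM(R)\langle R\rangle^k$, and $R\to\infty$ as $\eps\to0$. We have
\[
\partial_rG_0=-r\big(\cM-\eps k\vv^{-2}\phi\big).
\]
In $\overline B_R\setminus\{0\}$ this is negative: where $\vv^2>k$ because $\cM\ge\eps\phi$, and elsewhere because $\eps$ is small.

Put $U=\min(\cM,\eps\phi)$, so that $G=\cM-U$. Since $Q(\cM,\cM)=0$,
\begin{equation}\label{eq:expand}
Q(G,G_0)=-Q(U,\cM)-\eps Q(\cM,\phi)+\eps Q(U,\phi).
\end{equation}

\smallskip\noindent\textbf{The first term.}
The function $U$ is radial and non-increasing, and $A[U](0)=\alpha I$ with
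\[
\alpha=\frac{d-1}d\int|w|^{\gamma+2}U\dd w\approx\eps R .
\]
The convolution of two non-negative, symmetric, non-increasing functions is largest at the origin. Therefore
\[
|A[U]|\le d\alpha,\qquad|\nabla A[U]|\le C\int|w|^{\gamma+1}U\dd w\le C\eps\log R .
\]
We apply the same fact on each line parallel to $e_1$ to the kernel $|z|^\gamma(|z|^2-z_1^2)$. It gives $A_{11}[U](re_1)\le\alpha$, that is, $A[U](v)v\cdot v\le\alpha|v|^2$. Moreover $c[U]\le\eps c[\phi]\le C\eps$. Since $\eps\log R=o(\alpha)$ as $\eps\to0$, we obtain
\[
-Q(U,\cM)=\cM\big(\tr A[U]-A[U]v\cdot v-c[U]\big)\ge\alpha\cM\big(d-|v|^2-o(1)\vv^2\big).
\]

\smallskip\noindent\textbf{The other terms.}
Let $\rho_0=\int\cM$. As $|v|\to\infty$,
\[
A[\cM]=|v|^{\gamma+2}\big(\rho_0\Pi(v)+o(1)\big),\qquad c[\cM]=|v|^\gamma\big(\rho_0(d-1)(d+\gamma)+o(1)\big).
\]
Hence $Q(\cM,\phi)=\big(\rho_0(d-1)(d+\gamma-k)+o(1)\big)|v|^{\gamma-k}$. As $d+\gamma-k=-1$, there are $c_1,C>0$, independent of $\eps$, such that
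\[
-Q(\cM,\phi)\ge c_1\vv^\gamma\phi-C\cM\qquad\text{in }\R^d .
\]
Finally, $|Q(U,\phi)|\le C\alpha\phi$.

\smallskip\noindent\textbf{Conclusion.}
Since $m_*<d$, we can fix $\sigma>0$ with $d-\sigma>m_*(1+\sigma)$. Set $\beta=(d-\sigma)\alpha$ and $\beta'=(1+\sigma)\alpha$. Then
\[
\beta G_0+\beta'v\cdot\nabla G_0\le(\beta-\beta'|v|^2)\cM+C\eps\alpha\phi .
\]
Together with \eqref{eq:expand}, this yields
\[
Q(G,G_0)-\beta G_0-\beta'v\cdot\nabla G_0\ge\big(\sigma-o(1)\big)\alpha\vv^2\cM+\eps\big(c_1\vv^\gamma-C\alpha\big)\phi .
\]
We have $\alpha=o(R^\gamma)$, so the right-hand side is positive on $\overline B_R$ for small $\eps$. We fix such an $\eps$ and then take $\kappa_0$ small.
\end{proof}

From now on $G_0,G,R,\kappa_0,\beta,\beta'$ are fixed. We also fix $\bar\beta$ and $\bar\mu$ such that
\begin{equation}\label{eq:bar}
\bar\beta>\beta',\qquad m_*<\bar\mu<\min(d,m_*+1),\qquad\bar\mu\bar\beta<\beta .
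\end{equation}

\section{Screens with prescribed transmission}\label{sec:screens}

A \emph{screen} with $J$ masks is a family $\Omega=(\Omega_1,\dots,\Omega_J)$ of Borel subsets of $\T^d$. The mask $\Omega_j$ acts at time $s_j=j/(J+1)$. The \emph{transmission} of $\Omega$ is the proportion of free trajectories with velocity $v$ that avoid all the masks:
\[
P_\Omega(v)=\big|\{y\in\T^d:\ y+s_jv\notin\Omega_j\text{ for }1\le j\le J\}\big| .
\]

\begin{proposition}[Prescribed transmission]\label{prop:screen}
Let $P:\overline B_\rho\to[0,1]$ be continuous and let $\eps>0$. For every large enough $J$ there is a screen with $J$ masks such that $|P_\Omega-P|\le\eps$ on $\overline B_\rho$.
\end{proposition}

The \emph{shadow} of a compact set $Z\subset\R\times\T^d$ is $\pi_vZ=\{y-sv:(s,y)\in Z\}$. The line $s\mapsto(s,y+sv)$ meets $Z$ if and only if $y\in\pi_vZ$. We use two properties of shadows.
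\begin{enumerate}
\item[(S1)] For an integer $q\ge1$, the contracted set $Z^{(q)}=\{(s,y):(qs,qy)\in Z\}$ has shadow $\{y:qy\in\pi_vZ\}$, whose measure is $|\pi_vZ|$. Translating $Z$ in time translates its shadows.
\item[(S2)] Let $Z_r$ be the closed $r$-neighborhood of $Z$. If $|\pi_vZ|<p(v)$ on a compact set of velocities, with $p$ continuous, then $|\pi_vZ_r|<p(v)$ on that set for small $r$.
\end{enumerate}
Property (S2) follows from Dini's argument, because the functions $v\mapsto|\pi_vZ_r|$ are upper semicontinuous and decrease to $|\pi_vZ|$.

Call a pair $(K_0,K_1)$ of compact subsets of $\R^d$ \emph{separable} if for every $\eps>0$ there is a compact $Z$ with $|\pi_vZ|<\eps$ for $v\in K_0$ and $\pi_vZ=\T^d$ for $v\in K_1$.

\begin{lemma}[Venetian blinds]\label{lem:blind}
Any two disjoint compact sets form a separable pair.
\end{lemma}

\begin{proof}
\textbf{Half-spaces.}
Suppose first that $K_1\subset\{v_1\ge c\}$ and $K_0\subset\{v_1<c\}$. A shear in $(s,y_1)$ reduces us to $c=0$, and then $K_0\subset\{-\rho\le v_1\le-1/\rho\}$ for some $\rho>1$. We work in the plane $(s,y_1)$. At the end we reduce $y_1$ modulo $1$ and take the product with $\T^{d-1}$.

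A \emph{slat} with initial point $(s,y_1)$, slope $c<0$ and height $l$ is the segment
\[
\{(s+u,y_1+cu):0\le u\le l/|c|\}.
\]
Its shadow is an interval of length $l|v_1-c|/|c|$. For $v_1\ge0$ this interval is
\[
\big[p-l(1+v_1/|c|),\,p\big],\qquad p=y_1-sv_1 .
\]
It grows if $|c|$ decreases while the initial point and the height are kept.

Take equally spaced slopes $-\rho=c_0<\dots<c_n=-1/\rho$, with spacing $\Delta$. Let $Z^0$ be one slat of slope $c_0$ and height $1$. To pass from $Z^k$ to $Z^{k+1}$, cut each slat into $q_k$ equal pieces. Replace each piece by the slat of slope $c_{k+1}$ with the same initial point and height.

For $v_1\ge0$ the shadows increase with $k$, so that of $Z^n$ contains an interval of length $1$. The total height of $Z^k$ is $1$, so $|\pi_vZ^k|\le\rho\Delta$ when $|v_1-c_k|\le\Delta$. By (S2), some neighborhood of $Z^k$ has shadows of measure less than $2\rho\Delta$ for these velocities. The set $Z^{k+1}$ lies within distance $O(1/q_k)$ of $Z^k$. We can therefore choose $q_0,q_1,\dots$ successively so that $Z^n$ lies in all of these neighborhoods. Then $|\pi_vZ^n|<2\rho\Delta$ on $K_0$, and $\Delta$ is arbitrarily small. Half-spaces normal to the other coordinate directions, with either orientation, are treated in the same way.

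\smallskip\noindent\textbf{Unions.}
If $(K_0,K_1)$ and $(K_0,K_1')$ are separable, then so is $(K_0,K_1\cup K_1')$: take the union of the two sets.

Suppose now that $(K_0,K_1)$ and $(K_0',K_1)$ are separable. Choose $Z$ for the first pair, and $r$ with $|\pi_vZ_r|<\eps$ on $K_0$. Every line with velocity in $K_1$ meets $Z$. Hence there are $h>0$ and a finite set $I\subset\Z$ such that each of these lines stays in $Z_r$ during some time interval $[jh,(j+1)h]$ with $j\in I$. Choose $Z'$ for the second pair, with $|\pi_vZ'|<\eps/\#I$ on $K_0'$. By (S1) we may assume that $Z'\subset[0,h]\times\T^d$. The set
\[
Z_r\cap\bigcup_{j\in I}\big(Z'+(jh,0)\big)
\]
meets every line with velocity in $K_1$, and its shadows have measure less than $\eps$ on $K_0\cup K_0'$. So $(K_0\cup K_0',K_1)$ is separable.

\smallskip\noindent\textbf{General case.}
Cover $K_1$ by finitely many closed cubes, parallel to the axes and disjoint from $K_0$. For each cube, $K_0$ is a union of $2d$ compact sets, each lying strictly beyond one face. The previous two steps conclude the proof.
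\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:screen}]
Let $p=1-P$ and $n\ge3/\eps$. For $1\le k\le n$, Lemma~\ref{lem:blind} gives a compact set $Y_k$ whose shadow is $\T^d$ where $p\ge k/n$ and has measure less than $1/n$ where $p\le(k-1)/n$. Then
\[
p(v)-\frac1n\le\frac1n\sum_k|\pi_vY_k|\le p(v)+\frac2n .
\]
Let $T_k$ be the slab $\{(k-1)/n\le y_1\le k/n\}$, let $q$ be a large multiple of $n$, and set
\[
Z=\bigcup_kY_k^{(q)}\cap(\R\times T_k).
\]
This set lies in $\{|s|\le C/q\}$. So, outside an $O(1/q)$-neighborhood of the boundaries of the slabs, $\pi_vZ$ coincides with $\bigcup_k(\pi_vY_k^{(q)}\cap T_k)$. By periodicity, $|\pi_vY_k^{(q)}\cap T_k|=|\pi_vY_k|/n$. For large $q$ we conclude that $\big||\pi_vZ|-p(v)\big|<\eps$ on $\overline B_\rho$.

By (S1) we may assume $Z\subset[1/4,3/4]\times\T^d$. By (S2) we may choose $r$ with $|\pi_vZ_r|<p+\eps$. Put $\Omega_j=\{y:(s_j,y)\in Z_r\}$. For large $J$, every line with $|v|\le\rho$ that meets $Z$ lies in $Z_r$ at one of the times $s_j$. Hence $|\pi_vZ|\le1-P_\Omega(v)\le|\pi_vZ_r|$.
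\end{proof}

\section{The cooling cycle}\label{sec:cycle}

Below, ``periodic'' means $p\Z^d$-periodic in $x$ for some $p\ge1$, and no constant depends on $p$. A family of periodic functions on $\R^{2d}$ is \emph{admissible of order $m$} if its members have a common modulus of continuity and satisfy $G\le f\le C\vv^{-m}$ with a common $C$.

Equation \eqref{eq:heated} is invariant under the scaling
\begin{equation}\label{eq:scaling}
f\mapsto\lambda^\mu f(\lambda^\nu t,\lambda^{\nu+1}x,\lambda v),\qquad\kappa\mapsto\lambda^{\nu-2}\kappa(\lambda^\nu t,\lambda^{\nu+1}x),\qquad\nu=\mu-m_*+2 .
\end{equation}
The aim of this section is to return to the same admissible family after such a rescaling.

\begin{proposition}[One cycle]\label{prop:cycle}
Let $\mu\in(m_*,\bar\mu]$ and let $\cF$ be admissible of order $\mu$. There exist $m\in(m_*,\mu)$, an admissible family $\cS\supset\cF$ of order $m$, and constants $\tau\in(0,1]$ and $L\ge1$ with the following property.

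For all $f_0\in\cS$ and $\kappa_*\in(0,1]$, there are a time $\bar t\in[\tau,2\tau]$, a smooth $\kappa$ and a solution $f$ on $[0,\bar t]$, both with the period of $f_0$, such that
\begin{enumerate}
\item[(a)] $0<\kappa\le L$, $\kappa=\kappa_*$ near $t=0$, and $\kappa=\kappa_0$ near $t=\bar t$;
\item[(b)] $f(0)=f_0$ and $\|f\|_m\le L$;
\item[(c)] with $\lambda=e^{-\bar\beta\tau}$, the function $\lambda^\mu f(\bar t,\lambda^{\nu+1}x,\lambda v)$ belongs to $\cS$.
\end{enumerate}
\end{proposition}

We fix exponents $m_*<m<m'<\mu$, and note that $m'<m+1$. For $N,W\ge1$ we set
\[
\Phi=N\vv^{-m'}+\omega_{W,m}.
\]
The second term will hold the removed particles. Uniformly in $W$,
\begin{equation}\label{eq:Phi}
\vv^{-m'}\le\Phi\le(N+1)\vv^{-m},\qquad|D^2\Phi|\le C(N+1)\vv^{-m-2}.
\end{equation}
Given a modulus of continuity $\varpi$, let $\cS_W$ be the set of periodic functions with modulus $\varpi$ such that $G\le f\le\Phi$.

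\subsection{Cutting down to the profile}

\begin{lemma}[Cutting]\label{lem:cut}
Fix $m,m',N,\varpi$ and $\eta\in(0,1]$. There exist $W,L\ge1$ and $t_1\in(0,\eta]$ with the following property. For all $f_0\in\cS_W$ and $\kappa_*\in(0,1]$, there are a smooth $\kappa$ and a solution $f$ on $[0,t_1]$, with the period of $f_0$, which satisfy \textup{(a)} and \textup{(b)} above with $\bar t=t_1$, and
\begin{equation}\label{eq:cut}
|f(t_1)-G|\le\eta,\qquad f(t_1)\le(1+\eta)\Phi\qquad\text{in }\R^{2d}.
\end{equation}
\end{lemma}

\begin{proof}
We choose in turn the screens, the radius $W$, a waiting time $t'$ and a length scale $\delta$.

\smallskip\noindent\textbf{Step 1: a finite list of screens.}
The functions $\phi(v)$ with modulus $\varpi$ and $G\le\phi\le(N+1)\vv^{-m}$ form a compact set for the uniform norm. Take $\rho\ge R$ such that $(N+1)\vv^{-m}\le\eta/10$ outside $B_\rho$. For each $\phi$, the function $P=G/(\phi+\eta/10)$ is continuous, takes values in $[0,1]$, and satisfies $|P\phi-G|\le\eta/10$. Proposition~\ref{prop:screen} thus gives screens with $|P_\Omega\phi-G|\le\eta/5$ in $\R^d$.

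By compactness, finitely many screens, with the same number $J$ of masks, suffice to achieve $|P_\Omega\phi-G|\le\eta/4$ for every $\phi$. Fix $l_0\le1$ with $\varpi(\sqrt d\,l_0)\le\eta/12$. Given $f_0\in\cS_W$, tile $\R^d_x$ periodically by equal cubes of side in $[l_0/2,l_0]$. To each cube $\Box$ we can assign, periodically, a screen $\Omega=\Omega(\Box)$ from the list such that
\begin{equation}\label{eq:list}
|P_\Omega(v)f_0(x,v)-G(v)|\le\eta/3\qquad\text{for }x\in\Box,\ v\in\R^d .
\end{equation}
The list, $J$ and $l_0$ do not depend on $W$.

\smallskip\noindent\textbf{Step 2: the ideal effect of a screen.}
Let $V=W^\vartheta$ with $m/m'<\vartheta<1$. On functions of $(y,v)\in\T^d\times\R^d$, define
\[
\mathcal T_sg(y,v)=g(y-sv,v),\qquad\mathcal H_j=\un_{\Omega_j^c}(y)+\un_{\Omega_j}(y)\,e^{V^2\Delta_v},\qquad\cK=\mathcal T_{s_1}\mathcal H_J\mathcal T_{s_1}\cdots\mathcal H_1\mathcal T_{s_1}.
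\]
These operators preserve positivity. For $\phi=\phi(v)\ge0$, put $\overline\cK\phi=\int_{\T^d}\cK\phi\dd y$. Expand the product $\cK$ into $2^J$ terms. The term without heat kernels has average $P_\Omega\phi$. In the others we bound the indicator functions by $1$. This gives
\begin{equation}\label{eq:debris}
0\le\overline\cK\phi-P_\Omega\phi\le\sum_{j=1}^J\binom Jje^{jV^2\Delta}\phi .
\end{equation}
For $0<k<d$ and $j\ge1$ we have $e^{jV^2\Delta}\vv^{-k}\le C\omega_{V,k}$. So for $\phi\le\Phi$ the right-hand side of \eqref{eq:debris} is at most $C2^J(N+1)V^{-m}$. Moreover
\[
\overline\cK\vv^{-m'}\le\vv^{-m'}+C2^J\omega_{V,m'}\le\vv^{-m'}+C2^JV^{-m'}W^m\,\omega_{W,m}.
\]
By \eqref{eq:weight}, $e^{V^2\Delta}\omega_{W,m}\le e^{CV^2/W^2}\omega_{W,m}$, and therefore $\overline\cK\omega_{W,m}\le e^{CJV^2/W^2}\omega_{W,m}$.

Both $V^{-m'}W^m$ and $V/W$ tend to $0$ as $W\to\infty$. In view of \eqref{eq:list}, we can fix $W$ so large that, for every $f_0\in\cS_W$, the function defined on each cube by $f^+(x,\cdot)=\overline\cK f_0(x,\cdot)$ satisfies
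\begin{equation}\label{eq:ideal}
|f^+-G|\le\eta/2,\qquad f^+\le(1+\eta/2)\Phi .
\end{equation}

\smallskip\noindent\textbf{Step 3: the coefficient $\kappa$.}
Let $0<\delta<s_1$ be small, and let $\zeta\in C_c^\infty(0,1)$ be non-negative with integral $1$. Let $w_j$ be the mollification of $\un_{\Omega_j}$ at scale $1/|\log\delta|$, and set
\[
\sigma_\Omega(s,y)=\frac{V^2}\delta\sum_{j=1}^J\zeta\Big(\frac{s-s_j}\delta\Big)w_j(y).
\]
Let $x_\Box$ be the center of $\Box$. Let $\chi_\Box(x)=\chi_0(x-x_\Box)\in[0,1]$ be smooth, supported in the interior of $\Box$, and equal to $1$ at distance more than $\delta$ from $\partial\Box$. Let $\underline\kappa(t)$ be smooth and monotone, equal to $\kappa_*$ near $0$ and to $\kappa_0$ for $t\ge\delta/2$. We define
\[
\kappa(t,x)=\underline\kappa(t)+\frac1\delta\sum_\Box\chi_\Box(x)\,\sigma_{\Omega(\Box)}\Big(\frac t\delta,\frac{x-x_\Box}\delta\Big).
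\]
Then $\kappa=\kappa_0$ for $t\ge\delta$, $\kappa\le1+CV^2\delta^{-2}$, and $\int_0^1\|\kappa\|_{L^\infty}\dd t\le1+JV^2$. Lemma~\ref{lem:exist} provides a periodic solution on $[0,t_*]$ with $\|f\|_m\le L_0$, where $t_*$ and $L_0$ \emph{do not depend on $\delta$}, $f_0$ or $\kappa_*$.

\smallskip\noindent\textbf{Step 4: the weak limit at time $\delta$.}
Let $\psi\in C_c^\infty(\R^d_v)$, and let $\chi(x)$ be smooth and compactly supported in the interior of a cube $\Box$. We claim that, as $\delta\to0$,
\begin{equation}\label{eq:weak}
\iint\big(f(\delta)-f^+\big)\chi(x)\psi(v)\dd x\dd v\longrightarrow0 .
\end{equation}
The convergence is uniform in $f_0$, $\kappa_*$ and the cube, as long as $\chi$ stays bounded in $C^1$ and its support stays at a fixed distance from $\partial\Box$.

Define $\Theta(s,y,v)$ for $0\le s\le1$ backward from $\Theta(1)=\psi$ by
\[
\partial_s\Theta+\sigma_\Omega\Delta_v\Theta=0\ \text{ on the intervals }[s_j,s_j+\delta],\qquad\partial_s\Theta+v\cdot\nabla_y\Theta=0\ \text{ elsewhere}.
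\]
Thus $\Theta$ is obtained from $\psi$ by composing free flows and heat operators in $v$, the latter at times which are bounded and depend smoothly on $y$. It is smooth in $y$ and of Schwartz class in $v$, and each of its seminorms is bounded by a power of $|\log\delta|$. We have
\[
\Theta(0)=\mathcal T_{-s_1}e^{V^2w_1\Delta_v}\mathcal T_{\delta-s_1}\cdots e^{V^2w_J\Delta_v}\mathcal T_{\delta-s_1}\psi .
\]
Each factor is a contraction of $L^1(\T^d\times\R^d)$ and converges strongly as $\delta\to0$. Hence $\Theta(0)\to\cK^*\psi$ in $L^1$.

We test the equation on $[0,\delta]$ with $\chi(x)\Theta(t/\delta,y,v)$, where $y=(x-x_\Box)/\delta$. For small $\delta$ we have $\chi_\Box=1$ on the support of $\chi$. Writing $I_\delta=\bigcup_j[\delta s_j,\delta s_j+\delta^2]$, we get
\begin{align*}
\iint f(\delta)\chi\psi-\iint f_0\,\chi\,\Theta(0,y,v)
&=\int_0^\delta\!\!\iint f\Big(\Theta\,v\cdot\nabla\chi+\chi\,(A[f]+\underline\kappa I):D_v^2\Theta+2\chi\,b[f]\cdot\nabla_v\Theta\Big)\\
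&\quad+\frac1\delta\int_{I_\delta}\iint f\chi\,v\cdot\nabla_y\Theta .
\end{align*}
Since $|I_\delta|=J\delta^2$, the right-hand side is $O(\delta|\log\delta|^C)$. In the second integral on the left, we can replace $\Theta(0)$ by $\cK^*\psi$ with an error $o(1)$. As $f_0\chi$ has a fixed modulus of continuity, we can then replace $\cK^*\psi$ by its average in $y$, with another error $o(1)$. The result is $\iint f^+\chi\psi$, which proves \eqref{eq:weak}.

\smallskip\noindent\textbf{Step 5: from weak to pointwise bounds.}
Consider any solution $g$ with $\kappa\equiv\kappa_0$ and $\|g\|_m\le L_0$ whose initial datum obeys the bounds \eqref{eq:ideal}. By Lemma~\ref{lem:barrier} and \eqref{eq:Phi}, there is $t'\in(0,\min(t_*,\eta)/2]$, independent of $g$, such that
\begin{equation}\label{eq:limit}
|g(t')-G|\le3\eta/4,\qquad g(t')\le(1+3\eta/4)\Phi .
\end{equation}
We claim that \eqref{eq:cut} holds with $t_1=\delta+t'$, for all $f_0$ and $\kappa_*$, if $\delta$ is small enough.

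If not, there are $\delta_n\to0$, corresponding solutions $f_n$, and points $(x_n,v_n)$ at which \eqref{eq:cut} fails. Lemma~\ref{lem:barrier}(a) gives $f_n\le\Phi+C\vv^{-m-2}$ with $C$ independent of $n$. Since $m'<m+2$ and $G$ has compact support, the sequence $v_n$ is bounded. After a translation we may assume $x_n=0$. Along a subsequence the tilings converge and $v_n$ converges. By Lemma~\ref{lem:compact}, we may also assume that $f_n(\delta_n+\cdot)$ converges locally uniformly on $(0,t']\times\R^{2d}$ to a solution $g$, with $g(0)$ the weak-$*$ limit of $f_n(\delta_n)$.

We apply \eqref{eq:weak} with $\chi,\psi\ge0$ and $\chi$ supported inside a cube of the limiting tiling. It shows that $g(0)$ obeys the bounds \eqref{eq:ideal} almost everywhere. So $g$ satisfies \eqref{eq:limit}, which contradicts the choice of $(x_n,v_n)$.

We fix such a $\delta\le t'$ and take $L=\max(L_0,1+CV^2\delta^{-2})$.
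\end{proof}

\subsection{Relaxation and rescaling}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Choose $N$ so large that $2\cM(v/2)$ and all members of $\cF$ are bounded by $N\vv^{-m'}$. We then choose $\tau$, $\eta$, $\varpi$ and $W$, in this order.

Let $g(0)$ be any periodic function satisfying the bounds \eqref{eq:cut}, for some $W\ge1$ and $\eta\le\tau$, and let it evolve with $\kappa\equiv\kappa_0$. By \eqref{eq:Phi} and Lemmas~\ref{lem:exist} and~\ref{lem:barrier}, for small $\tau$ there is a periodic solution $g$ on $[0,\tau]$ with
\begin{equation}\label{eq:free}
\|g\|_m\le L_1,\qquad g\le(1+\eta)\Phi+C_1\tau\vv^{-m-2},\qquad|g-G|\le C_1\sqrt\tau .
\end{equation}
The constants $L_1,C_1$ and the smallness of $\tau$ do not depend on $W$, $\eta$ or $g(0)$. We set
\[
\tilde g(x,v)=\lambda^\mu g(\tau,\lambda^{\nu+1}x,\lambda v),\qquad\lambda=e^{-\bar\beta\tau},
\]
and show that $G\le\tilde g\le\Phi$.

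\smallskip\noindent\textbf{Upper bound.}
Let $c_2=\bar\beta(\mu-m')/4$. For small $\tau$ we have $\lambda\ge1/2$ and $\lambda^{\mu-m'}\le1-2c_2\tau$. Also $\Phi(\lambda v)\le\lambda^{-m'}\Phi(v)$. If $\eta\le c_2\tau$, then \eqref{eq:free} gives
\[
\tilde g\le(1-c_2\tau)\Phi+2^{m+2}C_1\tau\vv^{-m-2}.
\]
By \eqref{eq:Phi}, this is at most $\Phi$ for $|v|\ge R_1$, with $R_1$ independent of $\tau$. For $|v|\le R_1$ and small $\tau$,
\[
\tilde g\le\cM(v/2)+C_1\sqrt\tau\le N\vv^{-m'}\le\Phi .
\]

\smallskip\noindent\textbf{Lower bound.}
Interpolating between the first and last bounds in \eqref{eq:free}, we find $\|g-G\|_{m_0}=O(\tau^\sigma)$ for $m_0=(m_*+m)/2$ and some $\sigma>0$. By \eqref{eq:coef}, $A[g]\to A[G]$ and $c[g]g\to c[G]G$ uniformly as $\tau\to0$.

Let $\underline g(t,v)=e^{\beta t}G_0(e^{\beta't}v)$, which is positive only where $|v|<R$. The inequality \eqref{eq:sub} is strict, so for small $\tau$
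\[
\partial_t\underline g-(A[g]+\kappa_0I):D^2_v\underline g\le c[g]g\qquad\text{on }[0,\tau]\times\R^d\times\overline B_R .
\]
We fix $\tau$ satisfying all the above conditions. The function $u=\underline g-\eta-g$ satisfies $u(0)\le0$, and $\cL u\le0$ on $\{u>0\}$. By \eqref{eq:comp}, $g\ge\underline g-\eta$, so that
\[
\tilde g(x,v)\ge e^{(\beta-\mu\bar\beta)\tau}\,G_0\big(e^{-(\bar\beta-\beta')\tau}v\big)-\eta .
\]
By \eqref{eq:bar} and the monotonicity of $G_0$, the first term on the right is strictly larger than $G$ on the compact set $\overline B_R$. We fix $\eta\le\min(1,c_2)\tau$ so small that $\tilde g\ge G$ there. Elsewhere $\tilde g\ge0=G$.

\smallskip\noindent\textbf{Conclusion.}
By Lemma~\ref{lem:compact}, $g(\tau)$ has a modulus of continuity depending only on $m,L_1,\kappa_0,\tau$. Since $\lambda<1$, $\tilde g$ has the same modulus. Let $\varpi$ dominate both this modulus and that of $\cF$. Lemma~\ref{lem:cut} now provides $W$ and $t_1\le\tau$. We take $\cS=\cS_W$, which contains $\cF$. Starting from $f_0\in\cS$, we apply Lemma~\ref{lem:cut} and then continue with $\kappa\equiv\kappa_0$ for a time $\tau$. This gives (a)--(c) with $\bar t=t_1+\tau$.
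\end{proof}

\section{Finite-time blow-up}\label{sec:proofs}

\subsection{The heated equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Iteration.}
Let $\cS_0=\{\cM\}$ and $\mu_1=\bar\mu$. Suppose that $\cS_{i-1}$ is admissible of order $\mu_i$. Proposition~\ref{prop:cycle} with $\mu=\mu_i$ gives a family $\cS_i\supset\cS_{i-1}$ and constants $m_i,\tau_i,\lambda_i,L_i$. We enlarge $L_i$ so that it also bounds $|A[f]|$ during the cycle. We then set $\mu_{i+1}=\min(m_i,m_*+1/i)$. The exponents $\nu_i=\mu_i-m_*+2$ decrease to $2$.

At step $n\ge0$ we run a cycle of type $i(n)$, with $i(0)=1$. The units of velocity and time at that step are
\[
\ell_n=\prod_{j<n}\lambda_{i(j)},\qquad\theta_n=\prod_{j<n}\lambda_{i(j)}^{\nu_{i(j)}} .
\]
We repeat the type $i$ until $\ell_n\le\min(1/i,L_{i+1}^{-i})$, and then move to the type $i+1$, using each type at least once. Thus $i(n)\to\infty$, $\ell_n\to0$, and
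\begin{equation}\label{eq:units}
L_{i(n)}=\ell_n^{-o(1)},\qquad1\le\ell_n^2/\theta_n=\ell_n^{-o(1)} .
\end{equation}

The first cycle starts from $\cM$, with period $1$ and $\kappa_*=1$. Each later cycle starts from the rescaled output (c) of the previous one, with $\kappa_*=\lambda^{\nu-2}\kappa_0$ for the parameters of that previous cycle. Denote the cycles by $(f^n,\kappa^n,\bar t_n)$, and put $t_0=0$ and $t_{n+1}=t_n+\theta_n\bar t_n$. On $[t_n,t_{n+1}]$ we define
\[
f=\frac{\ell_n^2}{\theta_n}\,\ell_n^{-m_*}f^n\Big(\frac{t-t_n}{\theta_n},\frac x{\theta_n\ell_n},\frac v{\ell_n}\Big),\qquad\kappa=\frac{\ell_n^2}{\theta_n}\,\kappa^n\Big(\frac{t-t_n}{\theta_n},\frac x{\theta_n\ell_n}\Big).
\]
By \eqref{eq:scaling}, the pieces fit together into a $\Z^d$-periodic solution, and $\kappa$ is smooth and positive.

Both $t_{n+1}-t_n$ and $\theta_n-\theta_{n+1}$ are comparable to $\tau_{i(n)}\theta_n$, uniformly in $n$. Hence $T=\lim t_n$ is finite, and $T-t\approx\theta_n$ on $[t_n,t_{n+1}]$. Write $s=T-t$. By \eqref{eq:units}, for every $\eps>0$,
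\begin{equation}\label{eq:rates}
\kappa+|A[f]|\le C_\eps s^{-\eps},\qquad f\le C_\eps s^{-\eps}(s+|v|^2)^{-m_*/2}.
\end{equation}
This proves (i), and shows that $S(T)<\infty$. Moreover
\[
f(t_n,x,v)\ge\ell_n^{-m_*}G(v/\ell_n),\qquad\ell_n=(T-t_n)^{1/2+o(1)} .
\]
Together with \eqref{eq:rates}, this proves (iii).

\smallskip\noindent\textbf{Uniform lower bound.}
Since $a:D^2\cM\ge-(\tr a)\cM$, we have $\cL(e^{-dS(t)}\cM)\le0\le\cL f$. Hence $f\ge e^{-dS(T)}\cM$.

\smallskip\noindent\textbf{Uniform upper bound.}
Let $\eps$ be small, $q=m_*+2$ and $r(s)=s^{(1-\eps)/2}$. By \eqref{eq:rates} and the rescaled form of \eqref{eq:coef},
\[
c[f]f\le Cs^{-2\eps}(s+|v|^2)^{-q/2}\le Cs^{-(d+3)\eps}\omega_{r(s),q},\qquad S(T)-S(T-s)\le Cr(s)^2 .
\]
By \eqref{eq:weight}, the function
\[
Ce^{C_qS(t)}\vv^{-q}+C\int_{T-t}^Ts^{-(d+3)\eps}\exp\Big(C_q\frac{S(t)-S(T-s)}{r(s)^2}\Big)\omega_{r(s),q}(v)\dd s
\]
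is a supersolution of $\cL u=c[f]f$ which lies above $\cM$ at $t=0$. The exponentials are bounded, so
\[
f\le C\vv^{-q}+C\int_0^Ts^{-(d+3)\eps}\big(s^{1-\eps}+|v|^2\big)^{-q/2}\dd s\le C|v|^{-m_*-\eps'},\qquad\eps'=\frac{2(d+2)\eps}{1-\eps}.
\]
In particular $f$ and $c[f]$ are bounded on $\{|v|\ge1/2\}$, uniformly up to time $T$. For large $C$, the function
\[
\bar f=C\exp\Big(Ct-\frac{|v|^2}{2+4S(t)}\Big)
\]
satisfies $\cL\bar f\ge c[f]\bar f$ in that region. It lies above $f$ at $t=0$ and near $\{|v|=1\}$. By comparison, $f\le\bar f$ for $|v|\ge1$. This gives the bounds in (ii), and they imply \eqref{eq:hydro} because $m_*<d$.

\smallskip\noindent\textbf{Smoothness.}
On each interval $[0,T']$ with $T'<T$, the function $f$ is bounded by a Gaussian and $a$ is bounded and uniformly elliptic. The H\"older estimate, followed by the iteration of Schauder estimates in \cite[Section~3]{HS}, shows that $f$ is smooth for $t>0$. The only difference with \cite{HS} is the smooth term $\kappa I$ in the diffusion matrix. Finally, $f(t)\to\cM$ uniformly as $t\to0$ by Lemma~\ref{lem:barrier}(b).
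\end{proof}

\subsection{The Landau--Coulomb equation}

\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
Let $\gamma=-d$, so that $m_*=2$. Take a smooth radial function $\varphi\ge0$, not identically zero, supported in $\{1<|v|<2\}$. By Newton's theorem, $|z|^{2-d}*\varphi$ is constant in $B_1$. So in $B_1$ the trace of $A[\varphi]$ is a constant $d\alpha>0$, and $b[\varphi]=0$, $c[\varphi]=0$.

Write $A[\varphi]=A_r(I-\Pi(v))+A_t\Pi(v)$, with $A_r,A_t$ functions of $r=|v|$. For $r<1$ we then have
\[
A_r+(d-1)A_t=d\alpha,\qquad A_r'+(d-1)(A_r-A_t)/r=0 .
\]
Thus $r^d(A_r-\alpha)$ is constant, and boundedness forces $A_r=A_t=\alpha$. We normalize $\varphi$ so that $\alpha=1$. Then $Q(\varphi,\cdot)=\Delta_v$ in $B_1$.

With $f$ and $\kappa$ from Theorem~\ref{thm:main}, set
\[
F(t,x,v)=f(t,x,v)+\kappa(t,x)\varphi(v).
\]
For $|v|<1$ we have $F=f$ and $Q(F,F)=Q(f,f)+\kappa\Delta_vf$. Hence $F$ solves \eqref{eq:landau} there. The remaining assertions follow from (i)--(iii).
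\end{proof}

\appendix

\section{Moderately soft potentials}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
Under \eqref{eq:hydro} one has $A[f]\ge c\vv^\gamma I$; see \cite[Lemma~2.1]{CSS}. Let $h=f^{p/2}$. We multiply \eqref{eq:heated} by $pf^{p-1}$, integrate, and drop the term containing $\kappa$, which has a favorable sign:
\[
\frac{\mathrm d}{\mathrm dt}\iint h^2\le-c_p\iint\vv^\gamma|\nabla_vh|^2+(p-1)\iint c[f]h^2 .
\]
Since $\gamma>-2$, Hardy's inequality gives, for every $\eps>0$,
\[
\int_{B_1(w)}|v-w|^\gamma h^2\dd v\le\int_{B_1(w)}\big(\eps|\nabla_vh|^2+C_\eps h^2\big)\dd v .
\]
We multiply by $f(w)$ and integrate in $w$. By \eqref{eq:hydro}, $\int_{B_1(v)}f\le C\vv^{-2}\le C\vv^\gamma$. The part of $c[f]$ coming from $|v-w|\ge1$ is at most $CM_0$. Therefore
\[
\int c[f]h^2\dd v\le C\eps\int\vv^\gamma|\nabla_vh|^2\dd v+C_\eps\int h^2\dd v .
\]
We choose $\eps$ small and apply Gronwall's lemma.
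\end{proof}

\end{document}
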